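# A short proof of the Nozaki–Sato–Suzuki theorem on the one-loop kernel of the surgery map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki, Sato and Suzuki determined the kernel of the clasper surgery map on one-loop Jacobi diagrams of odd degree, modulo symmetric theta diagrams. We give a short proof of a slightly stronger statement. The relations come from the involution $-1$ of a punctured torus and the usual edge-sliding lemma. A count of planar drawings and a parity argument show that there are no others.

## 1. Introduction

Let $\mathcal{IC}$ be the monoid of homology cylinders over $\Sigma_{g,1}$. Write $Y_n/Y_k$ for the quotient $Y_n\mathcal{IC}/Y_k$ of its $Y$-filtration. This is an abelian group for $n<k\le 2n$.

Let $\mathcal A_n=\bigoplus_l\mathcal A_{n,l}$ be the abelian group generated by connected Jacobi diagrams with $n$ trivalent vertices and legs labelled in $\mathcal L=\{1^\pm,\dots,g^\pm\}$, modulo the AS, IHX and self-loop relations. Here $l$ is the first Betti number, so a diagram in $\mathcal A_{n,l}$ has $n+2-2l$ legs. Clasper surgery defines the Goussarov–Habiro *surgery map* $\mathfrak s\colon\mathcal A_n\to Y_n/Y_{n+1}$.

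For a word $c$ in the alphabet $\mathcal L$, let $\bar c$ be its reverse. The *wheel* $O(c)$ is a planar circle with outward legs spelling $c$. For $w=a_1\cdots a_m$ put
$$O_w=O(a_1\cdots a_{m-1}a_ma_{m-1}\cdots a_1)\in\mathcal A_{2m-1,1}.$$
Let $\theta(A;B;C)$ be the theta graph whose three arcs carry legs spelling $A$, $B$, $C$ from left to right. Let $\Theta_n\subset\mathcal A_{n,2}$ be spanned by those with $A,B,C$ nonempty, and $\Theta_n^s$ by those with $A,B,C$ nonempty palindromes.

**Theorem.** *Let $m\ge2$ and $n=2m-1$. Let $N$ be any subgroup with*
$$\Theta_n^s\subseteq N\subseteq\Theta_n\oplus\bigoplus_{l\ge3}\mathcal A_{n,l}.$$
*The kernel of $\mathcal A_{n,1}\to (Y_n/Y_{n+1})/\mathfrak s(N)$ is a vector space over $\mathbb Z/2$. A basis is given by the elements $O_w+O_{\bar w}$, one for each pair $\{w,\bar w\}$ of words of length $m$ with $w\ne\bar w$. Its dimension is therefore $\frac12\big((2g)^m-(2g)^{\lceil m/2\rceil}\big)$.*

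### Previous work

The case $N=\Theta_n^s$ is the main theorem of Nozaki, Sato and Suzuki [NSS2, Theorem 1.1]. They had treated $m=2$ in [NSS1], and they later showed that the quotient cannot be dropped when $m=4$ [NSS3]. Faes, Massuyeau and Sato [FMS] recently studied the symplectic equivariance of the invariant used in these papers. They obtain lower bounds for the 2-torsion in odd degrees, explicit in loop degrees 0 and 1. The only proof of the theorem that we know is the one in [NSS2].

### What is new

The contribution is the proof. The freedom in $N$ is a by-product. We keep two ideas from [NSS2]: relations arise by turning over a symmetric wheel of even degree, and the LMO functor modulo 1 bounds the kernel. We replace all three technical parts of that argument.

| In [NSS2] | Here |
|---|---|
| A refined surgery map on decorated diagrams, with a refined STU relation and a refined AS relation proved by zip constructions (§3) | One symmetry of a punctured torus, and edge sliding (Lemmas 4 and 5) |
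| A presentation of the two-loop module by theta graphs, and the blow-up isomorphism (§4.1) | A signed count of planar drawings (Lemma 1) |
| Necklaces with arrows, an involution on them, and a second analysis of periodic necklaces (§5) | Two reflections whose product has odd order are conjugate (Lemma 2) |

No result of [NSS2] is used. As there, we quote two earlier theorems on the LMO functor and standard clasper calculus. These are stated in §3 and §4.1. The structure of $\mathcal A_{n,1}$, which [NSS2] quotes from [NSS1], follows here from Lemmas 1 and 2.

## 2. Drawings and bracelets

A *bracelet* is a word up to cyclic rotation and reversal. Let $\mathcal W_k$ be the abelian group generated by the cyclic words $(c)$ of length $k$, subject to $(\bar c)=(-1)^k(c)$. It has one cyclic summand for each bracelet. The summand is $\mathbb Z/2$ if $k$ is odd and the bracelet has a reflection symmetry, and is $\mathbb Z$ otherwise.

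Let $J$ be a connected diagram with $n\ge2$ trivalent vertices and $k\ge1$ legs. A *drawing* of $J$ is an embedding of its underlying graph in an oriented disc, up to isotopy, with exactly the univalent vertices on the boundary. A drawing is determined by the cyclic orders it induces at the trivalent vertices. Its *weight* is $(-1)^d(c)\in\mathcal W_k$, where $c$ is the word read along the boundary and $d$ is the number of vertices whose induced order differs from that of $J$.

Since $n\equiv k\pmod 2$, a drawing and its mirror image have the same weight. Let $P(J)$ be the sum of the weights, taking one drawing from each mirror pair. This is the planar part of Bar-Natan's $\mathfrak{gl}_N$ construction [B1, B2]. It plays the role of the blow-down map of [NSS2].

**Lemma 1.** *$P$ respects the defining relations of $\mathcal A_n$. Moreover, for nonempty words $A,B,C$,*
$$P(O(c))=(c),\qquad P(\theta(\varnothing;B;C))=\pm(B\bar C).$$
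*It vanishes on any theta graph with trees attached to all three arcs. In particular $P(\theta(A;B;C))=0$.*

*Proof.* AS is clear. For IHX, contract the middle edge to a four-valent vertex. Each drawing of the contracted graph can be expanded in exactly two planar ways, and this accounts for all drawings of the three terms. The two contributions have opposite signs, because each monomial in the expansion of
$$[[x,y],z]+[[y,z],x]+[[z,x],y]$$
occurs twice with opposite signs. For $n\ge2$ the self-loop relation follows from AS and IHX.

In a drawing of a wheel all legs point outwards, so there is one mirror pair. In a drawing of a theta graph one arc is enclosed by the other two, and so carries no legs. Once this arc is chosen, the drawing is forced up to mirror image. ∎

For $w=a_1\cdots a_m$ with $m\ge 2$, define words of lengths $2m-1$, $2m$ and $2m-2$ by
$$M(w)=a_1\cdots a_m\cdots a_1,\qquad E(w)=a_1\cdots a_ma_m\cdots a_1,\qquad V(w)=a_1\cdots a_m\cdots a_2 .$$

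**Lemma 2.**

(a) *The bracelet $M(w)$ determines $w$.*

(b) *Of the bracelets $E(w)$ and $V(w)$, the one whose length is $2$ modulo $4$ determines $\{w,\bar w\}$.*

*Proof.* Place the letters at equally spaced points of a circle. Then $w$ is read along a half circle cut off by an axis of symmetry. The axis passes through one letter for $M$, no letter for $E$, and two letters for $V$.

Let $r,r'$ be reflection symmetries of the labelled circle whose axes have the prescribed type. The rotation $rr'$ has odd order. In (a) this holds because the number of letters is odd. In (b) it holds because $rr'$ rotates by an even number of steps, and the number of letters is twice an odd number.

Hence $rr'=s^2$ for some power $s$ of $rr'$, and $s^{-1}rs=r'$. So a symmetry of the labelled circle carries one axis to the other. The two axes therefore give the same word, up to the choice of the end from which it is read. In (a) the two ends are distinguishable. ∎

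**Corollary 3** (cf. [NSS1, Proposition 5.2]). *The torsion subgroup of $\mathcal A_{2m-1,1}$ is a vector space over $\mathbb Z/2$ with basis $\{O_w : w\in\mathcal L^m\}$.*

*Proof.* Wheels span $\mathcal A_{k,1}$ by IHX, and $O(\bar c)=(-1)^kO(c)$ by AS. So $(c)\mapsto O(c)$ is a surjection $\mathcal W_k\to\mathcal A_{k,1}$. By Lemma 1 it has the left inverse $P$, so it is an isomorphism. The symmetric bracelets of length $2m-1$ are the $M(w)$, and these are distinct by Lemma 2(a). ∎

In particular, the elements listed in the Theorem are linearly independent. It remains to show that they span the kernel.

## 3. The kernel is contained in the span

We quote two results.

**(L1)** [CHM, Theorems 7.11 and 8.8]. The map $\mathfrak s\otimes\mathbb Q$ is injective. Thus $\ker\mathfrak s$ consists of torsion elements.

**(L2)** [NSS1, Theorem 1.1]. There is a homomorphism $\bar z\colon Y_n/Y_{n+1}\to\mathcal A_{n+1}\otimes\mathbb Q/\mathbb Z$ with $\bar z(\mathfrak s(J))=\delta(J)\otimes\frac12$. Here $\delta\colon\mathcal A_n\to\mathcal A_{n+1}\otimes\mathbb Z/2$ sends a diagram $J$ to the sum of the following diagrams.

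1. For each leg, with label $a$: replace it by two consecutive legs labelled $a$.
2. For each leg, with label $a$: split its end into a Y with labels $a$ and $a^*$, where $(i^\pm)^*=i^\mp$.
3. For each unordered pair of legs with the same label $a$: join their ends at a new trivalent vertex carrying one leg labelled $a$.

Let $n=2m-1$, and suppose that $\mathfrak s(x)=\mathfrak s(y)$ with $x\in\mathcal A_{n,1}$ and $y\in N$. By (L1), $x-y$ is torsion, and hence so is its one-loop part $x$. By Corollary 3,
$$x=\sum_{w\in S}O_w\qquad\text{for some } S\subseteq\mathcal L^m.$$

Let $k$ be whichever of $2m$ and $2m-2$ is $2$ modulo $4$. Let $P_k\colon\mathcal A_{2m}\to\mathcal W_k$ be $P$ on diagrams with $k$ legs and zero on the others. Since $\mathcal W_k$ is free abelian, (L2) gives
$$P_k\delta(x)=P_k\delta(y)\quad\text{in }\mathcal W_k\otimes\mathbb Z/2 .$$
The right side is zero. Indeed, each term of $\delta(y)$ either has at least three loops, and so fewer than $k$ legs, or is a theta graph with trees on all three arcs.

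We now compute $\delta(O_w)$. Terms exchanged by the reflection of $O_w$ cancel modulo 2. Only the middle leg and the pairs of mirror-image legs remain. The term of type 2 at the middle leg is, by IHX, the difference of a wheel and its reverse, so it also vanishes. Therefore
$$\delta(O_w)=O(E(w))+\sum_{i=1}^{m-1}\theta(a_{i-1}\cdots a_1a_1\cdots a_{i-1};\ a_i;\ a_{i+1}\cdots a_m\cdots a_{i+1}).$$
By Lemma 1, $P$ sends the first term to $(E(w))$, the term $i=1$ to $(V(w))$, and the other terms to zero. We obtain, modulo 2,
$$\sum_{w\in S}(E(w))=0\ \ \text{if $m$ is odd},\qquad \sum_{w\in S}(V(w))=0\ \ \text{if $m$ is even}.$$
By Lemma 2(b), the term of $w$ can cancel only against that of $\bar w$. Hence $S$ is a union of pairs $\{w,\bar w\}$ with $w\neq\bar w$, as required.

## 4. The span is contained in the kernel

### 4.1 Standard clasper calculus

As in the definition of $\mathfrak s$ [CHM, NSS1], regard $U=\Sigma_{g,1}\times[-1,1]$ as the exterior of an oriented tangle in a cube, with strands indexed by $\mathcal L$. A *standard leaf* labelled $a$ is a small flat annulus encircling the strand $a$ in a normal disc. It is oriented by the strand.

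A *clasper* means a connected graph clasper in $U$. Its degree is its number of nodes. For a clasper $G$ of degree $k\ge2$, we denote the classes of the surgered manifold $U_G$ by
$$\langle G\rangle\in Y_k/Y_{k+1},\qquad [G]\in Y_k/Y_{k+2}.$$

To *reroute* an edge is to replace it by another embedded band that agrees with it near both ends. This may add full twists, but not half twists. It amounts to sliding the edge along a framed knot, namely the *loop* formed by the old and new routes.

We use the following four facts.

**(C1) Cutting an edge** [H, Proposition 2.7, Move 2]. The manifold $U_G$ is unchanged if an edge is cut and a small Hopf link of two 0-framed leaves is inserted.

**(C2) Developing a node** [H, Proposition 2.7, Move 10]. A node joined to two leaves can be replaced by a single leaf, bounding a punctured torus whose two bands follow those leaves.

In coordinates, let $T$ be $\mathbb R^2/\mathbb Z^2$ minus a small open disc centred at $(\frac12,\frac12)$. Let $y,z\subset T$ be the coordinate circles through $p=(0,0)$, and let $\gamma$ be a diagonal segment from $p$ to $\partial T$. A neighbourhood of the node and its two leaves is identified with $T\times[-2,2]$ so that:

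- the leaves are $y\times\{1\}$ and $z\times\{-1\}$, with the surface framing;
- the node is at $(p,0)$, and its edges to the leaves run along $\{p\}\times[-1,1]$;
- its third edge exits along $\gamma\times\{0\}$.

The move replaces the part of $G$ in $T\times[-2,2]$ by one leaf, a collar of the boundary of $T\times\{0\}$. It does not change $U_G$.

**(C3) Leading order** [H, §8.5], [O, Appendix E], [Me, §§2–3]; see also [GGP, §4]. The class $\langle G\rangle$ has these properties:

- it is unchanged by rerouting an edge;
- it changes sign under a half twist of an edge;
- it is additive under band sums of a leaf;
- it vanishes if a leaf, with any framing, bounds a disc disjoint from the rest of $G$.

There are two familiar consequences. First, if all leaves are standard and the underlying labelled graph is that of $J$, then $\langle G\rangle=\pm\mathfrak s(J)$. Second, as a function of one leaf, $\langle G\rangle$ depends only on its homology class in the complement of the other leaves, and does so additively. Indeed, a self-crossing or framing change is a band sum with a trivial knot, and a crossing with an edge is a rerouting.

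**(C4) Edge sliding** [MM, Lemma A.1]; see also its use in [CST]. Let $K$ be a framed knot disjoint from $G$, and let $e$ be an edge. Let $G(e,K)$ be the clasper of degree $k+1$ obtained by adding a node on $e$ and joining it to the new leaf $K$. If $G'$ is obtained by sliding $e$ along $K$, then
$$[G']-[G]=\pm\langle G(e,K)\rangle\in Y_{k+1}/Y_{k+2}.$$

We will not need to determine any of the signs $\pm$.

**Lemma 4.** *Let $e$ be an edge of a clasper $G$ of degree at least 2.*

(a) *Let $G'$ be obtained by rerouting $e$ along a loop homologous, in the complement of the leaves, to $\pm K_1\pm\dots\pm K_r$. Then $[G']-[G]=\sum_i\pm\langle G(e,K_i)\rangle$. In particular, full twists and null-homologous reroutings do not change $[G]$.*

(b) *If $K$ is a meridian of a leaf $f$ of $G$, then $\langle G(e,K)\rangle=\pm\langle H\rangle$, where $H$ is obtained from $G$ by deleting $f$ and attaching its edge to a new node on $e$.*

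*Proof.* Part (a) is (C4) combined with (C3). For (b), split the leaf $f$ of $G(e,K)$ as a band sum of a copy of $f$ unlinked from $K$ and a meridian of $K$. In the first summand $K$ bounds a disc, so that summand vanishes. The second contains a small Hopf link, which (C1) turns into an edge. ∎

### 4.2 The involution of the torus

**Lemma 5.** *Let $G$ have degree at least 2. Suppose that a node is joined to two leaves $f,f'$ and has third edge $e$. Let $G'$ be obtained by a half twist in each of the edges leading to $f$ and $f'$. Then*
$$[G']-[G]=\pm\langle G(e,K)\rangle\pm\langle G(e,K')\rangle,$$
*where $K,K'$ are the parallels of $f,f'$ given by their framings.*

*Proof.* Use the coordinates of (C2). The map $u\mapsto-u$ of $T$ rotates $\partial T$ by half a turn. Modify it in a collar to get a diffeomorphism $h$ that is the identity near $\partial T$.

Let $G''$ be obtained by applying $h\times\mathrm{id}$ to the part of $G$ in $T\times[-2,2]$. Apply (C2) to $G$ in the given coordinates, and to $G''$ in the coordinates composed with $h\times\mathrm{id}$. The two results are the same clasper, since $h$ fixes a collar of $\partial T$. Hence $[G'']=[G]$.

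The map $h\times\mathrm{id}$ carries each of the two framed leaves onto itself. Near $\{p\}\times[-1,1]$ it is a half turn about that segment. Turn the node back by an isotopy. This puts a half twist in each of the two edges leading to the leaves. So, up to full twists, $G''$ is $G'$ with $e$ rerouted from $\gamma$ to $h(\gamma)$.

Outside the collar, $\gamma$ and $h(\gamma)$ are the two halves of a diagonal of the torus. Their loop is therefore homologous in $T\times\{0\}$ to $\pm y\pm z$. The surface $T\times\{0\}$ misses the leaves, and $y\times\{0\}$ and $z\times\{0\}$ are their parallels. Now apply Lemma 4(a) to $G'$. By (C3), the two half twists do not affect the correction terms. ∎

### 4.3 Turning a wheel over

Fix $w=a_1\cdots a_m$. Put $k=2m-2$ and write $V(w)=c_1\cdots c_k$. For $1<i<m$ put $i'=2m-i$, so that $c_i=c_{i'}=a_i$. Define diagrams of degree $n=k+1$ by
$$D_j=O(c_1\cdots c_jc_j\cdots c_k)\qquad(1\le j\le k),$$
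$$\theta_i=\theta(a_{i-1}\cdots a_1\cdots a_{i-1};\ a_i;\ a_{i+1}\cdots a_m\cdots a_{i+1})\in\Theta^s_n\qquad(1<i<m).$$
Up to sign, $\theta_i$ is the wheel $O(V(w))$ with its legs $i$ and $i'$ merged into one.

Choose standard leaves $f_1,\dots,f_k$ labelled $c_1,\dots,c_k$, with $f_i$ and $f_{i'}$ next to each other on their strand for $1<i<m$. Choose a ball $B\subset U$ that meets each leaf only in the arc where an edge will be attached. Arrange that $B$ reaches each pair $f_i,f_{i'}$ by a single straight finger perpendicular to the strand.

Given a cyclic ordering of these leaves, form an oriented clasper as follows. Take an oriented annulus in $B$, the *rim*. Join one of its boundary circles to the leaves, in the given order, by $k$ bands in $B$, the *spokes*, compatibly with all orientations.

The class of this clasper in $Y_k/Y_{k+2}$ depends only on the cyclic ordering. Indeed, two choices differ by an isotopy of the nodes and by reroutings inside the ball $B$, so Lemma 4(a) applies.

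Let $W$ and $\overline W$ be such claspers for the orderings $(f_1,\dots,f_k)$ and $(f_k,\dots,f_1)$. We compute $[\overline W]-[W]$ in two ways.

**By twisting the spokes.** Put a half twist in every spoke of $W$. The orientations of the leaves now induce the opposite orientation on the rim, so the result has class $[\overline W]$. Since $k$ is even, we can make these twists two adjacent spokes at a time.

To twist spokes $j$ and $j+1$, cut the rim edge between them by (C1), creating Hopf-linked leaves $\ell,\ell'$. The clasper stays connected. Node $j$ is now joined to the leaves $f_j,\ell$, and node $j+1$ to $f_{j+1},\ell'$. Lemma 5 at node $j$ gives two correction terms.

- The parallel of $f_j$ is a standard leaf labelled $c_j$, attached to the rim next to node $j$. By (C1) and (C3), this term is $\pm\mathfrak s(D_j)$.
- The parallel of $\ell$ is a meridian of $\ell'$. Lemma 4(b) deletes $\ell'$, after which $\ell$ bounds a disc. This term is zero.

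In the same way, Lemma 5 at node $j+1$ contributes $\pm\mathfrak s(D_{j+1})$. Now rejoin the rim edge. It has received two half twists, which have no effect by Lemma 4(a). Summing over $j=1,3,\dots,k-1$ gives
$$[\overline W]-[W]=\sum_{j=1}^k\pm\,\mathfrak s(D_j).\tag{1}$$

**By exchanging leaves.** The reversed cyclic ordering is also obtained by exchanging $f_i$ and $f_{i'}$ for each $1<i<m$. The effect of one exchange is a form of Habiro's STU relation [H], and follows directly from Lemma 4.

Let the two spokes arrive in parallel, in a half-plane bounded by the strand. Exchange the two leaves by an isotopy that passes one through the other, keeping both flat. In the half-plane, this is the elementary braid exchanging the endpoints of the two spokes. Afterwards one spoke can be pulled back into $B$. The other differs from a route in $B$ by a meridian of the leaf it has gone around.

By Lemma 4, the exchange therefore changes the class by $\pm\langle H\rangle$, where $H$ is obtained by deleting one of the two leaves and attaching its spoke to the other spoke. By (C3), $\langle H\rangle=\pm\mathfrak s(\theta_i)$. Hence
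$$[\overline W]-[W]=\sum_{i=2}^{m-1}\pm\,\mathfrak s(\theta_i).\tag{2}$$

**Conclusion.** We have $D_1=O_w$ and $D_m=O_{\bar w}$, both of order 2. Also $D_{i'}=-D_i$, since these are mutually reverse wheels of odd length. So (1) and (2) give
$$O_w+O_{\bar w}+2X+\sum_{i=2}^{m-1}\pm\theta_i\in\ker\mathfrak s\qquad\text{for some }X\in\mathcal A_{n,1}.$$
By (L1), the one-loop part of this element is torsion. Hence $X$ is torsion, and $2X=0$ by Corollary 3. Therefore
$$\mathfrak s(O_w+O_{\bar w})\in\mathfrak s(\Theta_n^s)\subseteq\mathfrak s(N).$$

Together with §3 and Corollary 3, this gives the stated basis. There are $(2g)^{\lceil m/2\rceil}$ palindromes among the $(2g)^m$ words of length $m$, which gives the dimension. The Theorem is proved. ∎
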